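\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A short proof of the converse to Moore's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Bartholdi showed that every non-amenable group carries a cellular
  automaton with mutually erasable patterns and without gardens of
  Eden. We prove this with an automaton whose cells merely copy letters
  from addresses that they store themselves. The argument starts from
  F\o lner's criterion and uses no matching theorem or paradoxical
  decomposition. The same automaton handles a prescribed symmetric
  generating set.
\end{abstract}
\maketitle

\section{Introduction}
\begin{defn}
  A \emph{cellular automaton} on a group $G$ is given by a finite set
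  $Q$ of \emph{states}, a non-empty finite \emph{neighbourhood}
  $S\subseteq G$, and a rule $\theta:Q^S\to Q$. Its \emph{evolution}
  acts on \emph{configurations} $\phi\in Q^G$ by
  \[\Theta(\phi)(x)=\theta(s\mapsto\phi(xs)).\]
\end{defn}

We call the elements of $G$ \emph{cells}, and a map from a finite set of
cells to $Q$ a \emph{patch}. A \emph{garden of Eden} (GOE) is a patch
that is not the restriction of any $\Theta(\phi)$; by compactness, there
is none precisely when $\Theta$ is onto. The automaton has
\emph{mutually erasable patterns} (MEP) if $\Theta$ takes the same value
on two distinct configurations that agree outside a finite set.
Otherwise it is \emph{pre-injective}.

Say that a finite set $S\subseteq G$ is \emph{expanding} if, for some
$\epsilon>0$,
\begin{equation}\label{eq:exp}
  \#(FS)\ge(1+\epsilon)\#F\quad\text{for all finite }F\subseteq G.
\end{equation}
We take F\o lner's criterion~\cite{folner} as the definition of
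amenability: $G$ is \emph{amenable} if it has no expanding subset.

On $\mathbb Z^d$, Moore~\cite{moore} showed that MEP force GOE, and
Myhill~\cite{myhill} that GOE force MEP. Both implications were carried
over to groups of subexponential growth by Mach\`\i\ and
Mignosi~\cite{mm}, and to amenable groups by Ceccherini-Silberstein,
Mach\`\i\ and Scarabotti~\cite{cms}. Schupp~\cite{schupp} had asked how
far they extend. For Moore's implication, the answer is due to
Bartholdi:

\begin{thm}[\cite{b07,b10}]\label{thm:main}
  A group $G$ is amenable if and only if every cellular automaton on $G$
  that has MEP has a GOE.
\end{thm}

He also showed that the neighbourhood of a counterexample may be any
finite symmetric generating set, as predicted by the first half
of~\cite[Conjecture~6.2]{cms}. We obtain this in the following form.

\begin{thm}\label{thm:nbhd}
  Let $S$ be a non-empty finite subset of a group $G$. There is an
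  automaton $\theta:Q^S\to Q$ with MEP and without GOE if and only if
  the subgroup $\langle SS^{-1}\rangle$ is non-amenable. In particular,
  there is one if $G=\langle S\rangle$ is non-amenable and $S$ is
  symmetric or contains $1$.
\end{thm}

In Bartholdi's construction (see also \cite[Chapter~5]{csc} and
\cite{cgk}), each piece of data is labelled with its destination, and a
cell searches its neighbourhood for the pieces sent to it. The rule needs
an ordering to sort these pieces, and a default value for when the search
fails. Preimages come from an exactly $2:1$ map $G\to G$ of bounded
displacement, whose existence rests on an infinite matching theorem. A
prescribed generating set calls for a second, more intricate automaton
and the Hall--Rado theorem. A different proof of
Theorem~\ref{thm:main}~\cite{b17} dualizes the linear automata
of~\cite{b19}, which are built from generic matrices and a set system
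made of cycles of permutations. Recently Dong and
Dong~\cite[Theorem~4.1]{dd}, adapting a construction that they credit to
Salo, mapped $\{0,1\}^G$ onto every finite-alphabet full shift over a
non-amenable $G$. They too label data with its destination, and they
apply Hall's theorem to one patch at a time.

We keep Bartholdi's idea that states should record directions, and that
non-amenability leaves room for recording them. What we change is that
\emph{the address is held by the cell that reads}. In the smallest
instance of our automaton, a configuration is a pair of maps
$p,a:G\to S\times S$, and
\begin{equation}\label{eq:small}
  \Theta(p,a)(x)=\big(a(xs),a(xt)\big)\quad\text{where }(s,t)=p(x).
\end{equation}
If $a$ is constant then $p$ has no effect, so there are MEP. If each cell
of a finite set can be given two neighbours of its own, then every patch
on that set can be produced. The rule has no cases, and storage that
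nobody reads does no harm. It therefore suffices to share out storage
wastefully, on a finite set, and this takes only a few lines.

\section{Proof of Theorem~\ref{thm:main}}
A non-amenable group has an expanding subset, to which we may add $1$. The
``if'' part of the theorem is therefore a consequence of

\begin{prop}\label{prop}
  If $S$ is expanding and $1\in S$, then some automaton
  $\theta:Q^S\to Q$ has MEP and no GOE.
\end{prop}

Take $\epsilon$ as in~\eqref{eq:exp}, and an integer $n$ so large that
\begin{equation}\label{eq:n}
  \frac{n+1}{1+\epsilon}+\#S\le n.
\end{equation}
Put
\[I=\{0,\dots,n\},\qquad J=\{1,\dots,n\},\qquad
  A=(S\times J)^I,\qquad Q=A^I.\]
Thus a cell has $n+1$ \emph{registers}, each holding a letter of $A$. The
registers indexed by $J$ hold data. The letter in register $0$ is read as
a list of $n+1$ addresses of nearby data registers, and the cell's new
state is what it finds there:
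\begin{equation}\label{eq:theta}
  \Theta(\phi)(x)_i=\phi(xs)_j\quad
  \text{where $(s,j)$ is the $i$th entry of }\phi(x)_0.
\end{equation}
Since $1\in S$, this is the evolution of a rule $\theta:Q^S\to Q$.

\subsection{$\Theta$ is not pre-injective}\label{ss:mep}
We have $\#S\ge2$ by~\eqref{eq:exp}, so $A$ contains two letters
$a\ne b$. Write $a$ in all registers of all cells. Only data registers
are ever copied, so replacing $a$ by $b$ in register $0$ of one cell does
not affect the image under $\Theta$.

\subsection{$\Theta$ is surjective}\label{ss:goe}
We first give each cell of a finite set $n+1$ data registers of its own.

\begin{lem}\label{lem}
  For every non-empty finite $F\subseteq G$ there is an injection
  $F\times I\to G\times J$ that sends each $(x,i)$ into $xS\times J$.
\end{lem}
\begin{proof}
  Let each $x\in F$ spread a unit of mass over $xS$, putting
  $w(x,y)\ge0$ on $y$, and call $\ell(y)=\sum_x w(x,y)$ the load of $y$.
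  The possible $w$ form a compact set; choose one minimizing
  $\sum_y\ell(y)^2$. Let $\lambda>0$ be the largest load, $M$ the set of
  cells with load $\lambda$, and $E\ne\emptyset$ the set of $x\in F$ that
  put positive mass on $M$. Then $ES\subseteq M$, for otherwise some
  $x\in E$ could lower the sum of squares by moving a little mass from a
  cell of $M$ to a less loaded cell of $xS$. All the mass on $M$ comes
  from $E$, so
  \[\#E\ge\lambda\,\#M\ge\lambda\,\#(ES)\ge\lambda(1+\epsilon)\#E,\]
  and $\lambda\le1/(1+\epsilon)$.

  Now let $x$ claim $\lceil(n+1)w(x,y)\rceil$ data registers of each
  $y\in xS$; that makes at least $n+1$ registers in all. A cell $y$ has
  at most $\#S$ claimants, so it is asked for at most $(n+1)\lambda+\#S$
  registers, which is at most $n$ by~\eqref{eq:n}. Hence all claims can
  be met with distinct registers.
\end{proof}

Given a patch $\phi:F\to Q$, write the injection of Lemma~\ref{lem} as
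$(x,i)\mapsto(xs_{x,i},j_{x,i})$. For $x\in F$ and $i\in I$, set
\[\psi(x)_0=(s_{x,k},j_{x,k})_{k\in I},\qquad
  \psi(xs_{x,i})_{j_{x,i}}=\phi(x)_i.\]
No register is assigned twice, by injectivity and because $0\notin J$.
Fill the other registers arbitrarily. By~\eqref{eq:theta}, $\Theta(\psi)$
agrees with $\phi$ on $F$. So there is no GOE, and
Proposition~\ref{prop} is proved.\qed

\subsection{Amenable groups}
The ``only if'' part is the known theorem of~\cite{cms}, proved by
Moore's counting argument. We recall it for completeness. Suppose that
$\theta:Q^S\to Q$ has MEP and no GOE; we shall find an expanding set.

Let $\phi_1,\phi_2$ have the same image and differ exactly on a non-empty
finite set $D$. Put $Y=DS^{-1}S\supseteq D$. If a configuration agrees
with $\phi_1$ on $Y$, then overwriting it there with $\phi_2$ leaves its
image unchanged, because every set $xS$ either misses $D$ or lies in $Y$.
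The same holds after left translation by any $z\in G$.

Put $T=S\cup Y$ and $q=\#Q\ge2$. Given a finite $F\subseteq G$, choose a
maximal $Z\subseteq F$ for which the sets $zY$, $z\in Z$, are disjoint.
Then $F\subseteq ZYY^{-1}$, so $\#Z\ge\#F/(\#Y)^2$. Each patch on $F$ is
the restriction of some $\Theta(\psi)$. After overwriting, we may assume
that $\psi$ shows the translate of $\phi_1|_Y$ on none of these sets
$zY$. Since $\Theta(\psi)|_F$ is determined by $\psi|_{FT}$, and
$ZY\subseteq FT$, we get
\[q^{\#F}\le q^{\#(FT)}\big(1-q^{-\#Y}\big)^{\#F/(\#Y)^2}.\]
Taking logarithms shows that $T$ is expanding, with
$\epsilon=-\log_q(1-q^{-\#Y})/(\#Y)^2$.\qed

\section{Proof of Theorem~\ref{thm:nbhd}}
No new automaton is needed. Pick $s_0\in S$. Replacing $S$ by
$Ss_0^{-1}$, and renaming the arguments of $\theta$ accordingly, composes
$\Theta$ with a right translation of configurations. This affects neither
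GOE, nor MEP, nor the set $SS^{-1}$. We may therefore assume $1\in S$, so
that $\langle SS^{-1}\rangle=\langle S\rangle$. The left cosets of
$\langle S\rangle$ evolve independently and by the same rule, so $\theta$
has GOE (respectively MEP) on $G$ exactly when it does on
$\langle S\rangle$. We may therefore also assume $G=\langle S\rangle$.

If $G$ is amenable, Theorem~\ref{thm:main} excludes the automaton. If $G$
is not amenable, then by Proposition~\ref{prop} we need only check that
$S$ is expanding. Suppose that $\#(FS)<(1+\epsilon)\#F$. As
$F\subseteq FS$, we have
$\#(Fs^{-1}\setminus F)=\#(Fs\setminus F)<\epsilon\#F$ for all $s\in S$.
Hence $\#(Fg\setminus F)\le|g|\,\epsilon\#F$ for all $g\in G$, where
$|g|$ is the word length with respect to $S\cup S^{-1}$. Every finite
$T\subseteq G$ then satisfies
\[\#(FT)\le\Big(1+\epsilon\sum_{g\in T}|g|\Big)\#F.\]
If $S$ were not expanding, we could take $\epsilon$ arbitrarily small, no
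$T$ would be expanding, and $G$ would be amenable.

For the last assertion, let $S$ generate $G$. The subgroup
$\langle SS^{-1}\rangle$ equals $G$ if $1\in S$. If $S=S^{-1}$, it
contains all words of even length, so has index at most $2$. In both
cases it is non-amenable when $G$ is.\qed

\section{Remarks}
\subsection{Hall's theorem}
Lemma~\ref{lem} is a weak form of the finite marriage
theorem~\cite{hall}, and minimizing a sum of squares is a familiar device
in load balancing~\cite{hajek}. A reader willing to quote the marriage
theorem gets the lemma in one line, for every $n\ge1/\epsilon$: a set of
pairs $(x,i)$ whose first coordinates form a set $E$ has at most
$(n+1)\#E\le\#(ES\times J)$ elements. After replacing $S$ by a power, so
that $\epsilon=1$, one may take $n=1$; this is the
automaton~\eqref{eq:small}.

\subsection{Symmetry}
The symmetry of $S$ is assumed in~\cite[Conjecture~6.2]{cms}, and is not
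repeated in the corresponding theorem of~\cite{b07}. It cannot simply be
dropped. If $S=\{a,b\}$ is a basis of a free group, then
$\langle SS^{-1}\rangle$ is cyclic, so by Theorem~\ref{thm:nbhd} every
automaton with neighbourhood $S$ obeys Moore's theorem.

\subsection{Bernoulli measure}
Let $\phi$ be uniformly random in $Q^G$. The first two addresses held by
a cell coincide with probability $c=1/(n\#S)$, independently of all data
registers. Under~\eqref{eq:theta}, the first two registers of its new
state therefore agree with probability $c+(1-c)/\#A>1/\#A$. So $\Theta$
is onto but does not preserve the uniform Bernoulli measure, which
recovers the other converse proved in~\cite{b10}.

\subsection{$G$-sets}
Sections~\ref{ss:mep} and~\ref{ss:goe} do not use that $G$ acts freely or
transitively on the cells. The rule~\eqref{eq:theta} thus has MEP and no
GOE on every non-empty right $G$-set whose finite subsets
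satisfy~\eqref{eq:exp}. This gives one direction of the extension to
$G$-sets considered in~\cite{b07}.

\subsection{Myhill's theorem}
Myhill's implication also fails on all non-amenable groups~\cite{b19}.
Our argument does not reprove this. It chooses favourable addresses,
whereas pre-injectivity would have to hold whatever the addresses are.

\end{document}
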